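\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oM}{\overline{\mathcal{M}}}
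\newcommand{\one}{\mathbf{1}}
\newcommand{\lSm}{\mathbf{lSm}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Def}{\mathrm{D}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}
\title{Duality for log smooth families without $\A^1$-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Log motivic spectra represent cohomology theories that are not $\A^1$-invariant, but they lack the localization property, on which motivic duality for degenerating families has so far depended.
In this article, we prove Poincar\'e duality, proper base change, and the projection formula in $\logSH$ for all proper vertical log smooth morphisms of finite-dimensional noetherian fs log schemes.
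The morphism need not be projective, exact, or saturated.
We deduce that the motive of every proper log smooth morphism is dualizable.
\end{abstract}
\maketitle

\section{Introduction}

For a proper smooth morphism of schemes $f\colon X\to S$, motivic Poincar\'e duality identifies the two adjoints $f_\sharp$ and $f_*$ of $f^*$, up to a twist by the tangent bundle \cite{Ayoub}, \cite{CD}.
This single statement accounts for duality in all cohomology theories represented by motivic spectra.

Log geometry enlarges the picture in two directions.
A degenerating family, such as a semistable scheme over a discrete valuation ring, becomes log smooth when the base and the total space are given their natural log structures.
Also, the category $\logSH(S)$ of Binda-Park-{\O}stv{\ae}r \cite{logSH} uses $\square=(\P^1,\infty)$ instead of $\A^1$, so it can represent Hodge cohomology, prismatic cohomology, and topological Hochschild homology.
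In $p$-adic geometry, one needs both directions at once.

Park \cite{divspc} deformed the non-strict diagonal of a log smooth morphism to its normal bundle by locally inverting log blow-ups.
This led to duality for vertical exact log smooth morphisms in the $\A^1$-invariant theory \cite{logGysin}, \cite{logsix}.
However, that theory rests on the localization property, which is false in $\logSH$ \cite{PD}.
Without $\A^1$-invariance, duality is known for smooth projective morphisms of schemes \cite{AHI}, \cite{PD}.
To our knowledge, it has been open even for semistable curves.

We settle the question for log smooth families.
Let $f\colon X\to S$ be a proper log smooth morphism of fs log schemes.
Assume that $f$ is \emph{vertical}, which informally means that $X$ has no boundary other than that lying over the boundary of $S$.
We show in Theorem \ref{pbc} that
\[
f_*\colon \logSH(X)\to \logSH(S)
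\]
commutes with every base change, commutes with $g_\sharp$ for every log smooth $g$, and satisfies the projection formula.
In Theorem \ref{duality}, we prove Poincar\'e duality
\[
f_\sharp\simeq f_*(\Th(\Tan_f)\otimes -),
\]
where $\Tan_f$ is the log tangent bundle.
Both theorems also hold for objects with proper support when $f$ is only separated.

For applications, we prove in Theorem \ref{dualizable} that $M_S(X)$ is dualizable for \emph{every} proper log smooth $X\to S$, vertical or not.
We deduce in Corollary \ref{models} that, with suitable coefficients, the motive of a log special fiber is independent of the model.
This uses neither resolution of singularities nor weak factorization.

The proof has two steps.
We first prove duality by a direct computation for the conic $xy=q$.
We then use a form of Chow's lemma to filter any object by direct images of objects whose supports embed into a product of conics.
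These embeddings are not strict.
They become strict after local log blow-ups, and then Nisnevich excision leaves only a product of projective lines to consider.
We never restrict an object to its support, and so the localization property is not needed.

\subsection*{Organization of the article}

Section \ref{coeff} sets up motives with coefficients and supports.
Section \ref{pairs} extends the log Gysin sequence to arbitrary closed pairs over a log base.

In Section \ref{conics}, we prove duality for conics.
In Section \ref{exchange}, we deduce base change for objects whose support embeds into the target.
The global theorems are proved in Sections \ref{proper} and \ref{poincare}, and the applications in Section \ref{dual}.

The appendices contain the log geometry that we need.

\subsection*{Related work}

Annala-Hoyois-Iwasa \cite{AHI} proved duality for smooth projective schemes without $\A^1$-invariance, using Tang's Gysin maps \cite{Tang}.
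Park \cite{PD} adapted their argument to $\logSH$ and also treated smooth projective pairs over a scheme.
Our Section \ref{pairs} follows \cite[Sections 3--4]{PD}, with the saturatedness assumption removed.
The two-cell computation in Section \ref{conics} is modeled on the treatment of projective space in these papers.

The family $xy=q$ already serves as a building block in the $\A^1$-invariant theory \cite{logGysin}.
The deduction of duality from an exchange transformation is due to Voevodsky, R\"ondigs, and Ayoub \cite{Ayoub}, and Cisinski-D\'eglise \cite{CD} used Chow's lemma together with localization to reach proper morphisms.
The recent preprints \cite{six} and \cite{cat} concern six operations and proper morphisms in non-$\A^1$-invariant theories of schemes, and \cite[Section 17.3]{cat} also uses Chow's lemma.
We claim no priority when all log structures are trivial.
We do not construct $f_!$ for morphisms that are not log smooth.

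\subsection*{Notation and conventions}

We follow \cite{Ogu} for log geometry.
All log schemes are fs, have Zariski log structures, and are noetherian of finite Krull dimension.
Fiber products are taken among fs log schemes.
Log smooth morphisms are of finite type, and $\lSm/S$ is the category of log smooth log schemes over $S$ with all $S$-morphisms.
We write $\cM_X$ multiplicatively and $\oM_X$ additively.

A morphism $f\colon X\to S$ is \emph{vertical at $x$} if the image of $\cM_{S,f(x)}$ lies in no proper face of $\cM_{X,x}$.
A \emph{dividing cover} is a proper log \'etale monomorphism that is universally surjective.
Log blow-ups are examples \cite[Example 2.7]{divspc}.
We often suppress pullback functors on coefficients, and we put $\cF^\vee:=\uHom(\cF,\one)$.

\section{Motives with coefficients}\label{coeff}

We write $\cT(S):=\logSH(S)$.
The following properties are built into its construction in \cite{logSH}.
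\begin{enumerate}
\item[(T1)] $\cT(S)$ is a presentably symmetric monoidal stable $\infty$-category, functorial in $S$.
Every $f^*$ is symmetric monoidal and has a right adjoint $f_*$.
For log smooth $f\colon Y\to S$, it has a left adjoint $f_\sharp$, which commutes with arbitrary base change and satisfies the projection formula.
We set $M_S(Y):=f_\sharp\one$.
\item[(T2)] $M_S$ sends $\emptyset$ to $0$ and strict Nisnevich distinguished squares to cocartesian squares.
It inverts dividing covers and the projections $Y\times\square\to Y$.
\item[(T3)] $\one(1)[2]:=\cofib(M_S(\infty)\to M_S(\P^1_S))$ is invertible, and the objects $M_S(Y)(n)$ generate $\cT(S)$ under colimits and shifts.
\end{enumerate}
By adjunction, (T1) implies that every $h_*$ commutes with log smooth pullbacks.
We refer to this as \emph{smooth base change}.

\begin{lemma}\label{covers}
If $\pi\colon Y'\to Y$ is a dividing cover, then $\pi^*$ is an equivalence with inverse $\pi_\sharp\simeq\pi_*$.
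If $\pi$ is a Zariski cover, then $\pi^*$ is conservative.
\end{lemma}
\begin{proof}
In the first case, $\pi_\sharp\pi^*\simeq M_Y(Y')\otimes-\simeq\id$.
Base change gives $\pi^*\pi_\sharp\simeq\id$ since $Y'\times_YY'=Y'$.
In the second case, $\one$ is a finite colimit of the motives of the intersections of the members of the cover, and we apply the projection formula.
\end{proof}

\begin{definition}
Let $y\colon Y\to S$ be log smooth, let $Y\to V$ be any morphism, and let $\cF\in\cT(V)$.
We set
\[
M_S(Y;\cF):=y_\sharp(\cF|_Y).
\]
This object corepresents $\cG\mapsto\hom_{\cT(Y)}(\cF|_Y,\cG|_Y)$.
Hence it is functorial in $Y$ for all morphisms over $S$ and $V$, log smooth or not.
\end{definition}

From (T1), we get the following isomorphisms, natural in $Y$ and $\cF$:
\begin{equation}\label{rules}
\begin{aligned}
g^*M_S(Y;\cF)&\simeq M_{S'}(Y\times_SS';\cF) &&\text{for } g\colon S'\to S,\\
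g_\sharp M_S(Y;\cF)&\simeq M_{S_0}(Y;\cF) &&\text{for log smooth } g\colon S\to S_0,\\
M_S(Y;\cF)\otimes\cG&\simeq M_S(Y;\cF\otimes\cG) &&\text{for } \cG\in\cT(S),\\
M_S(Y;v_\sharp\cF')&\simeq M_S(Y\times_VV';\cF') &&\text{for log smooth } v\colon V'\to V.
\end{aligned}
\end{equation}
In particular, $M_S(-;\cF)$ also has the properties in (T2).

For the rest of this section, fix a morphism $S'\to S$, possibly the identity.
We write $Y_{S'}:=Y\times_SS'$, and we denote a morphism in $\lSm/S$ and its base change by the same letter.

\begin{definition}
Let $Y\in\lSm/S$, and let $\Gamma\to Y$ be a morphism.
An object $\cF\in\cT(Y_{S'})$ is \emph{supported on $\Gamma$} if it vanishes on $U_{S'}$ for every $U\in\lSm/Y$ with $U\times_Y\Gamma=\emptyset$.
\end{definition}

If $\Gamma$ is a strict closed subscheme, this only says that $\cF$ vanishes over $Y-\Gamma$, so we can also speak of support on a closed subset.
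For a non-strict closed immersion, the condition is in general stronger than support on its image.

Supports are preserved by log smooth pullbacks.
For a morphism $h\colon U\to Y$ in $\lSm/S$, smooth base change gives two more rules.
If $h$ factors through $\Gamma$, then every $h_*\cF$ is supported on $\Gamma$.
If $\cF$ is supported on a closed subset $Z$, then $h_*\cF$ is supported on the closure of $h(Z)$.

\begin{definition}
Let $\Gamma\to Y$ be a strict closed immersion.
A \emph{Nisnevich neighborhood of $\Gamma$} is a separated strict \'etale morphism $u\colon Y'\to Y$ with $u^{-1}(\Gamma)\xrightarrow{\simeq}\Gamma$.
\end{definition}

\begin{lemma}\label{excision}
For such $u$, the functor $u^*$ is an equivalence between the categories of objects supported on $\Gamma$, and both $u_\sharp$ and $u_*$ give its inverse.
\end{lemma}
\begin{proof}
We may assume $S'=S$.
Let $j\colon Y-\Gamma\to Y$ be the inclusion.
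By (T2), the cofiber $\cG$ of $M_Y(Y')\to\one$ lies in the image of $j_\sharp$.
If $j^*\cF=0$, then $\cG\otimes\cF=0$ and $\uHom(\cG,\cF)=0$, which means
\[
u_\sharp u^*\cF\simeq\cF\simeq u_*u^*\cF.
\]
Conversely, let $\cF'\in\cT(Y')$ be supported on $\Gamma$.
Then so is $u_\sharp\cF'$.
The diagonal is open and closed in $Y'\times_YY'$, and its complement does not meet the preimage of $\Gamma$.
Hence base change gives $\cF'\simeq u^*u_\sharp\cF'$.
\end{proof}

\section{Closed pairs}\label{pairs}

We need the log Gysin sequence with coefficients, for log schemes that may not be saturated over the base.

\begin{definition}
A \emph{closed pair $(V,Z)$ over $S$} is a strict closed immersion $Z\to V$ in $\lSm/S$.
Let $\Nor_ZV$ be its normal bundle.
Let $V^Z$ be the blow-up $\Bl_ZV$, with the exceptional divisor added to the log structure pulled back from $V$.
As in \cite[Definition 9.13]{divspc}, we set
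\[
\Def_ZV:=\Bl_{Z\times\{0\}}(V\times\square)-\Bl_{Z\times\{0\}}(V\times\{0\}).
\]
A morphism of closed pairs $(V',Z')\to(V,Z)$ is \emph{transversal} if $Z'=Z\times_VV'$ and $\Nor_{Z'}V'$ is identified with the pullback of $\Nor_ZV$.
\end{definition}

By Proposition \ref{tubular}, a closed pair is locally isomorphic to $(Z\times\A^d,Z)$ up to Nisnevich neighborhoods.
So these three log schemes are log smooth over $S$, and $Z$ is locally cut out by a regular sequence.
It follows that their formation commutes with base change in $S$ and with transversal morphisms, in particular with log smooth morphisms $V'\to V$.

\begin{definition}
For $\cF\in\cT(V)$, we set
\[
Q_S(V,Z;\cF):=\cofib\big(M_S(V^Z;\cF)\to M_S(V;\cF)\big).
\]
The \emph{Thom object} of a vector bundle $E$ over $X$ is $\Th(E):=Q_X(E,X;\one)$.
\end{definition}

The fibers of $\Def_ZV$ over $1$ and $0$ give morphisms
\begin{equation}\label{zigzag}
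Q_S(V,Z;\cF)\to Q_S(\Def_ZV,Z\times\square;\cF)\leftarrow Q_S(\Nor_ZV,Z;\cF).
\end{equation}
We use two results of Binda-Park-{\O}stv{\ae}r for the pair $(\A^d,0)$ over $\Spec(\Z)$.
\begin{enumerate}
\item[(G1)] We have $\Th(\A^d)\simeq\one(d)[2d]$, see \cite[Proposition 3.2.7]{logSH}.
\item[(G2)] For this pair and $\cF=\one$, the morphisms \eqref{zigzag} are isomorphisms, see \cite[Theorem 7.5.4]{logDM} and \cite[Theorem 4.1]{PD}.
\end{enumerate}
Since invertibility is Zariski local, (G1) shows that every $\Th(E)$ is invertible.

\begin{lemma}\label{Qexcision}
A Nisnevich neighborhood $V'\to V$ of $Z$ induces an isomorphism $Q_S(V',Z;\cF)\simeq Q_S(V,Z;\cF)$.
\end{lemma}
\begin{proof}
Apply (T2) to the distinguished square formed by $V'\to V$ and $V-Z$, and to its pullback to $V^Z$.
\end{proof}

\begin{lemma}\label{hyperplane}
Let $H\subset\P^d_S$ be the hyperplane at infinity.
Then the morphism $\cofib(M_S(H)\to M_S(\P^d_S))\to Q_S(\P^d_S,0;\one)$ is an isomorphism.
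\end{lemma}
\begin{proof}
Projection from $0$ makes $(\P^d_S)^0$ a Zariski locally trivial $\square$-bundle over $H$, and $H$ is a section.
\end{proof}

The next lemma is a variant of \cite[Proposition 3.5]{PD}.

\begin{lemma}\label{logtrivial}
Let $L$ be a line bundle over $X$ whose associated $\cM_X^\gp$-torsor $L^{\log}$ is trivial.
Then $\Th(L)\simeq\one(1)[2]$.
\end{lemma}
\begin{proof}
Let $G_L$ be $\P(L\oplus\cO)$ with the sections $0$ and $\infty$ added to the log structure.
If we add only $\infty$, we get a $\square$-bundle.
Hence Lemma \ref{Qexcision} gives $\Th(L)\simeq\cofib(M_X(G_L)\to\one)$.

The log scheme $G_L$ represents the sections of $L^{\log}$ that are locally of the form $me$ or $m^{-1}e$, with $m\in\cM$ and $e$ a generator of $L$.
A trivialization of $L^{\log}$ makes both $G_L$ and $G_\cO$ subfunctors of $\cM^\gp$.
Let $G$ be their intersection.
Locally on $X$, write $e=a/b$ with $a,b\in\cM_X$.
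Over the charts of $G_\cO$ with coordinates $x$ and $x^{-1}$, the functor $G$ is the log blow-up along $(bx,a)$ and $(b,ax^{-1})$ respectively.
Thus $G\to G_\cO$ is a dividing cover, and by symmetry so is $G\to G_L$.
We obtain $M_X(G_L)\simeq M_X(G_\cO)$ over $\one$.
\end{proof}

\begin{proposition}\label{purity}
For every closed pair $(V,Z)$ over $S$ and $\cF\in\cT(V)$, the morphisms \eqref{zigzag} are isomorphisms.
Hence we have an isomorphism
\begin{equation}\label{gysin}
Q_S(V,Z;\cF)\simeq M_S(Z;\Th(\Nor_ZV)\otimes\cF).
\end{equation}
It is natural in $\cF$ and in transversal morphisms, and it is compatible with \eqref{rules}.
\end{proposition}
\begin{proof}
The terms of \eqref{zigzag} commute with colimits and twists in $\cF$.
For $\cF=M_V(V')$, the diagram is the one for $(V',Z\times_VV')$ with coefficient $\one$.
By (T3), we may therefore assume $\cF=\one$.

By Zariski descent and Proposition \ref{tubular}, we may assume that there are Nisnevich neighborhoods $V\leftarrow U\to Z\times\A^d$ of $Z$.
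They induce Nisnevich neighborhoods of $Z\times\square$ in the deformation spaces.
Lemma \ref{Qexcision} reduces us to $V=Z\times\A^d$.
This case follows from (G2) by pulling back to $Z$ and applying $(Z\to S)_\sharp$.

The morphism $\Nor_ZV\to V$ factors through $Z$, so \eqref{rules} identifies the last term of \eqref{zigzag} with the right side of \eqref{gysin}.
The compatibilities hold for this identification and for each arrow of \eqref{zigzag}.
\end{proof}

\section{Duality for conics}\label{conics}

This section contains the only explicit duality computation in the article.

\begin{definition}
Write $\A_\N=\Spec(\N\to\Z[q])$.
Let $C\subset\P^2\times\A^1$ be the closure of the affine conic $xy=q$.
We give it the log structure of the normal crossing divisor $\{q=0\}=D_x+D_y$, where $x$ vanishes on $D_x$ and $y$ on $D_y$.
Then $C\to\A_\N$ is projective and log smooth.
The complement of the affine part $\A_{\N^2}$ consists of two disjoint sections: $s_0$, where $y=\infty$, and $s_\infty$, where $x=\infty$.
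Near them, $C\to\A_\N$ is strict.

A section $q\in\Gamma(S,\cM_S)$ defines a morphism $S\to\A_\N$.
We call $C_q:=S\times_{\A_\N}C$ a \emph{conic over $S$}, and we write $A_q$ for its affine part.
Thus $A_q$ represents the pairs of sections $(m,m')$ of $\cM$ with $mm'=q$.
Note that $C_1\simeq\P^1_S$.
\end{definition}

Fix a conic $c\colon C_q\to S$, and abbreviate $C_q$ to $C$.
We set $\cL:=\Th(\Tan_c)^{-1}\in\cT(C)$.

\begin{lemma}\label{cells}
Let $\{s,s'\}=\{s_0,s_\infty\}$.
Let $\cF$ be either $\cL$ or the pullback of an object of $\cT(S)$.
Then the section $s'\colon S\to C^s$ induces an isomorphism
\[
\cofib\big(M_S(s';\cF)\to M_S(C;\cF)\big)\simeq Q_S(C,s;\cF).
\]
\end{lemma}
\begin{proof}
By symmetry, assume $s=s_0$.
For the universal conic, the function $x$ identifies $C^{s_0}$ with the log blow-up of $(\P^1,0)\times\A_\N$ along $(x,q)$.
So for every $S$, the log scheme $C^{s_0}$ is a dividing cover of $\square\times S$.
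Hence $M_S(s_\infty;\cF)\simeq M_S(C^{s_0};\cF)$ whenever $\cF|_{C^{s_0}}$ comes from $S$.

It remains to check this condition for $\cL$.
On the universal conic, $d\log x$ generates the relative log differentials over the affine part and has simple poles along $s_0$ and $s_\infty$.
Also, $\mathrm{div}(x)=D_x+s_0-s_\infty$.
Therefore
\[
\Tan_c\simeq\cO(s_0+s_\infty)\simeq\cO(2s_0+D_x).
\]
The divisor $2s_0+D_x$ is a global section of $\oM_{C^{s_0}}$, so its $\cM^\gp$-torsor is trivial.
Lemma \ref{logtrivial} gives $\cL|_{C^{s_0}}\simeq\one(-1)[-2]$.
\end{proof}

\begin{construction}\label{alpha}
Let $a\in\Gamma(C,\oM_C)$ be the class of $D_x$, and let $W$ be the log blow-up of $C\times_SC$ along $(p_1^*a,p_2^*a)$.
By Lemma \ref{diagonal}, the diagonal gives a closed pair $(W,C)$ over $C$ with respect to either projection, with normal bundle $\Tan_c$.
Regard $W$ as a log scheme over $C$ via $p_2$.
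For $\cF\in\cT(C)$, set
\[
\Theta(\cF):=Q_C(W,C;p_1^*\cF).
\]
Proposition \ref{purity} gives $\Theta\simeq\Th(\Tan_c)\otimes-$, so $\Theta$ is an equivalence and $\Theta(\cL)\simeq\one$.
Since $W\to C\times_SC$ is a dividing cover, we have a natural morphism
\[
\epsilon_\cF\colon c^*c_\sharp\cF\simeq M_C(W;p_1^*\cF)\to\Theta(\cF).
\]
Let $\alpha_\cF\colon c_\sharp\cF\to c_*\Theta(\cF)$ be its adjoint.
By \eqref{rules}, $\Theta$ and $\epsilon$ commute with tensoring by objects of $\cT(S)$.
\end{construction}

\begin{lemma}\label{fundamental}
The morphism $\alpha_\cL$ is an isomorphism.
\end{lemma}
\begin{proof}
Set $A:=M_S(C;\cL)$ and $B:=M_S(C)$.
The morphism $\alpha_\cL\colon A\to c_*\one\simeq B^\vee$ is adjoint to the pairing
\begin{equation}\label{pairing}
A\otimes B\simeq M_S(W;p_1^*\cL)\to Q_S(W,C;p_1^*\cL)\simeq M_S(C)\to\one,
\end{equation}
where the second isomorphism is \eqref{gysin}.

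We have $s_\infty^*a=0$ and $s_0^*a=\bar q$, and $0\leq a\leq\bar q$ on $C$.
So the ideal defining $W$ is already principal on $s_0\times C$ and on $C\times s_\infty$.
Taking these two fibers of $W$, we get transversal morphisms
\[
i_0\colon(C,s_0)\to(W,C),\qquad i_\infty\colon(C,s_\infty)\to(W,C),
\]
which lift $z\mapsto(s_0,z)$ and $z\mapsto(z,s_\infty)$.
By the naturality of \eqref{gysin}, both composites
\begin{equation}\label{corners}
\begin{aligned}
Q_S(C,s_0;s_0^*\cL)&\to Q_S(W,C;p_1^*\cL)\to\one,\\
Q_S(C,s_\infty;\cL)&\to Q_S(W,C;p_1^*\cL)\to\one
\end{aligned}
\end{equation}
are isomorphisms.
Indeed, each is identified with a composite $\one\to M_S(C)\to\one$ given by a section.

Set $A_0:=M_S(s_0;\cL)$ and $B_0:=M_S(s_\infty)$.
These objects are invertible.
The section $(s_0,s_\infty)$ of $W$ misses the diagonal, so it lifts to $W^C$.
This provides a nullhomotopy of \eqref{pairing} on $A_0\otimes B_0$, and hence a morphism of cofiber sequences
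\[
\begin{tikzcd}
A_0\ar[r]\ar[d]&A\ar[r]\ar[d,"\alpha_\cL"]&A/A_0\ar[d]\\
(B/B_0)^\vee\ar[r]&B^\vee\ar[r]&B_0^\vee.
\end{tikzcd}
\]
The outer vertical morphisms are adjoint to the induced pairings $A_0\otimes(B/B_0)\to\one$ and $(A/A_0)\otimes B_0\to\one$.
The lift of $(s_0,s_\infty)$ factors through $C^{s_0}$ via $i_0$ and through $C^{s_\infty}$ via $i_\infty$.
Thus these pairings are the isomorphisms of Lemma \ref{cells} followed by \eqref{corners}.
So the outer vertical morphisms are isomorphisms, and the middle one is too.
\end{proof}

\begin{theorem}\label{conic}
For every $\cF\in\cT(C)$, the morphism $\alpha_\cF\colon c_\sharp\cF\to c_*\Theta(\cF)$ is an isomorphism.
\end{theorem}
\begin{proof}
By Lemma \ref{fundamental}, the unit $\one\to c_*\one$ lifts to a morphism $\eta\colon\one\to c_\sharp\cL$.
Then $\theta:=\epsilon_\cL\circ c^*\eta\colon\one\to\Theta(\cL)$ is an isomorphism.

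We first show that $\alpha_\cF$ has a left inverse.
Consider the morphism
\[
\beta\colon c_\sharp\cF\otimes c_\sharp\cL\simeq M_S(W;p_1^*\cF\otimes p_2^*\cL)\to Q_S(W,C;p_1^*\cF\otimes p_2^*\cL).
\]
The pair $(W,C)$ is symmetric in the two factors, so we can compute $\beta$ through either projection using \eqref{rules}.
Through $p_1$ it is $c_\sharp(\id_\cF\otimes\epsilon_\cL)$, and through $p_2$ it is $c_\sharp(\epsilon_\cF\otimes\id_\cL)$.
The first description identifies $\beta\circ(\id\otimes\eta)$ with the isomorphism $c_\sharp(\id_\cF\otimes\theta)$.
The second identifies it with the composite
\[
c_\sharp\cF\xrightarrow{\alpha_\cF}c_*\Theta(\cF)\xrightarrow{\id\otimes\eta}c_\sharp(c^*c_*\Theta(\cF)\otimes\cL)\to c_\sharp(\Theta(\cF)\otimes\cL).
\]
Hence $\alpha_\cF$ has a left inverse.

Next, let $\cG\to c_*\Theta(\cF)$ be any morphism, with adjoint $\xi\colon c^*\cG\to\Theta(\cF)$.
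The morphism $\theta$ identifies $c^*\cG$ with $\Theta(\cL\otimes c^*\cG)$.
Since $\Theta$ is an equivalence, $\xi$ corresponds to $\Theta(\xi')$ for some $\xi'\colon\cL\otimes c^*\cG\to\cF$.
By the naturality of $\epsilon$, the composite
\[
\cG\xrightarrow{\eta\otimes\id}c_\sharp(\cL\otimes c^*\cG)\xrightarrow{c_\sharp\xi'}c_\sharp\cF
\]
lifts the given morphism through $\alpha_\cF$.
Taking the identity of $c_*\Theta(\cF)$, we get a right inverse.
\end{proof}

\section{Exchange transformations}\label{exchange}

We treat the three compatibilities of $f_*$ together.

\begin{definition}\label{tau}
Fix $S$ and one of the following families of functors $\tau\colon\cA(Y)\to\cB(Y)$, indexed by $Y\in\lSm/S$.
\begin{enumerate}
\item[(i)] $g^*\colon\cT(Y)\to\cT(Y_{S'})$, for any morphism $g\colon S'\to S$.
\item[(ii)] $g_\sharp\colon\cT(Y_{S'})\to\cT(Y)$, for a log smooth morphism $g\colon S'\to S$.
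\item[(iii)] $-\otimes\cG\colon\cT(Y)\to\cT(Y)$, for an object $\cG\in\cT(S)$.
\end{enumerate}
For every morphism $h\colon Y'\to Y$ in $\lSm/S$, (T1) gives $h^*\tau\simeq\tau h^*$, compatibly with compositions.
In particular, $\tau$ preserves supports.
The mate of this isomorphism is the \emph{exchange transformation}
\[
\Ex(h)\colon\tau h_*\to h_*\tau.
\]
For $\cF\in\cA(Y')$, we say that $(h,\cF)$ is \emph{good} if $\Ex(h)$ is an isomorphism on $\cF$.
\end{definition}

\begin{lemma}\label{good}
Let $Y''\xrightarrow{u}Y'\xrightarrow{h}Y$ be morphisms in $\lSm/S$.
\begin{enumerate}
\item[\textup{(1)}] The objects $\cF$ for which $(h,\cF)$ is good form a stable subcategory.
\item[\textup{(2)}] If $(u,\cF)$ is good, then $(hu,\cF)$ is good if and only if $(h,u_*\cF)$ is good.
\item[\textup{(3)}] Goodness of $(h,\cF)$ can be checked after pulling back to a Zariski cover or a dividing cover of $Y$.
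\item[\textup{(4)}] Suppose that $u$ is a dividing cover, or that $u$ is a Nisnevich neighborhood of $\Gamma$ and $\cF$ is supported on $\Gamma$.
Then $(h,\cF)$ is good if and only if $(hu,u^*\cF)$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) All the functors are exact.

(2) The transformation $\Ex(hu)$ is the composite $\tau h_*u_*\to h_*\tau u_*\to h_*u_*\tau$.

(3) Smooth base change identifies a log smooth pullback of $\Ex(h)$ with the exchange transformation of the pullback of $h$.
Now use Lemma \ref{covers}.

(4) By Lemma \ref{covers} or \ref{excision}, the unit $\id\to u_*u^*$ is an isomorphism on $\cF$ and on $\tau\cF$.
The composite $\tau\cF\to\tau u_*u^*\cF\to u_*u^*\tau\cF$ is this unit, so $(u,u^*\cF)$ is good.
Apply (2).
\end{proof}

\begin{lemma}\label{products}
Let $B\in\lSm/S$, and let $p\colon P\to B$ be a finite fiber product of conics over $B$.
Then $(p,\cF)$ is good for every $\cF\in\cA(P)$.
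\end{lemma}
\begin{proof}
By Lemma \ref{good}(2), it suffices to treat one conic $c$.
By \eqref{rules}, $\tau$ commutes with $M(Y;-)$, naturally in $Y$.
Hence it commutes with $c_\sharp$, $\Theta$, and $\epsilon$ in Construction \ref{alpha}.
Passing to adjoints, we see that the composite
\[
\tau c_\sharp\cF\xrightarrow{\tau\alpha_\cF}\tau c_*\Theta(\cF)\xrightarrow{\Ex(c)}c_*\tau\Theta(\cF)
\]
is identified with $\alpha_{\tau\cF}$.
Theorem \ref{conic} shows that $(c,\Theta(\cF))$ is good, and $\Theta$ is essentially surjective.
\end{proof}

We now use the local inversion of log blow-ups in the following form \cite[Proposition 2.9]{divspc}.
\begin{enumerate}
\item[(Str)] If $\Gamma\to Y$ is a proper monomorphism and $Y$ admits a fan chart, then there is a dividing cover $Y'\to Y$ such that $\Gamma\times_YY'\to Y'$ is a strict closed immersion.
\end{enumerate}
Fan charts exist Zariski locally \cite[Definition 2.5]{divspc}.

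\begin{proposition}\label{local}
Let $h\colon Y\to B$ be a separated log smooth morphism in $\lSm/S$.
Let $\Gamma\to Y$ be a morphism such that $\Gamma\to B$ is a proper monomorphism.
Then $(h,\cF)$ is good for every $\cF\in\cA(Y)$ supported on $\Gamma$.
\end{proposition}
\begin{proof}
By Lemma \ref{good}(3) and (Str), we may assume that $\Gamma\to B$ is a strict closed immersion.
Over $B-\Gamma$, the object $\cF$ vanishes, so we may work near a point $b\in\Gamma$.
Any open neighborhood of $b$ in $Y$ contains $\Gamma$ after we shrink $B$ around $b$.
Since $\cF$ is supported on the closed image of $\Gamma$, Lemma \ref{good}(4) allows us to shrink $Y$ around $b$ as well.

In this way, we arrange that $Y$ and $B$ admit fan charts.
The morphism $\Gamma\to Y$ is a proper monomorphism.
Using (Str) and Lemma \ref{good}(4), replace $Y$ with a dividing cover and $\Gamma$ with its pullback, so that $\Gamma\to Y$ becomes a strict closed immersion.
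The new $\Gamma\to B$ is still a proper monomorphism.
After one more base change along a dividing cover of $B$, both $\Gamma\to Y$ and $\Gamma\to B$ are strict closed immersions.

Now $h$ is strict at the points of $\Gamma$, hence strict smooth in a neighborhood of $\Gamma$.
Shrinking $B$ and $Y$ as before, we get a separated strict \'etale morphism $e\colon Y\to\A^d_B\subset(\P^1)^d_B$.
It embeds $\Gamma$ as a strict closed subscheme of $(\P^1)^d_B$, because $\Gamma\to B$ is a closed immersion.
The separated \'etale morphism $e^{-1}(\Gamma)\to\Gamma$ has a section, so $e^{-1}(\Gamma)=\Gamma\amalg\Gamma'$ with $\Gamma'$ closed in $Y$.
After removing $\Gamma'$, the morphism $e$ is a Nisnevich neighborhood of $\Gamma$.

By Lemma \ref{excision}, $\cF\simeq e^*\cF'$ for some $\cF'$ supported on $\Gamma$.
Lemmas \ref{products} and \ref{good}(4) complete the proof.
\end{proof}

\section{Proper base change}\label{proper}

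To globalize Proposition \ref{local}, we use the graph construction from the proof of Chow's lemma.

\begin{theorem}\label{pbc}
Let $f\colon X\to S$ be a separated log smooth morphism.
Let $Z\subset X$ be a closed subset that is proper over $S$, and assume that $f$ is vertical at every point of $Z$.
Let $g\colon S'\to S$ be a morphism, with base changes $f'$ and $g'$.
On objects supported on $Z$, the following exchange transformations are isomorphisms:
\begin{enumerate}
\item[\textup{(1)}] $g^*f_*\to f'_*g'^*$,
\item[\textup{(2)}] $g_\sharp f'_*\to f_*g'_\sharp$, if $g$ is log smooth,
\item[\textup{(3)}] $f_*(-)\otimes\cG\to f_*(-\otimes f^*\cG)$, for $\cG\in\cT(S)$.
\end{enumerate}
In particular, they are isomorphisms on all objects if $f$ is proper and vertical.
\end{theorem}
\begin{proof}
Fix $\tau$ as in Definition \ref{tau}, and let $\cF\in\cA(X)$ be supported on $Z$.
We must show that $(f,\cF)$ is good.
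We may assume that $S$ is affine and has a chart.
We use noetherian induction on $Z$, the case $Z=\emptyset$ being trivial.

Let $Z_1$ be an irreducible component of $Z$.
By Proposition \ref{embedding}, we can cover $Z_1$ by open subschemes $U_1,\ldots,U_n$ of $X$, each meeting $Z_1$, together with proper monomorphisms
\[
\varphi_i\colon U_i\to P_i^\circ,
\]
where $P_i^\circ$ is open in a finite product $P_i$ of conics over $S$.
Let $j\colon U\to X$ be the open subscheme obtained from $\bigcap_iU_i$ by removing the other components of $Z$.
It contains the generic point of $Z_1$.
The fiber of $\cF\to j_*j^*\cF$ is supported on $Z-U$.
By induction and Lemma \ref{good}(1), it suffices to show that $(f,j_*j^*\cF)$ is good.

Set $P:=P_1\times_S\cdots\times_SP_n$ and $\gamma:=(j,\varphi_1,\ldots,\varphi_n)$, and consider the diagram
\[
\begin{tikzcd}
U\ar[r,"\gamma"]\ar[rd,"j"']&X\times_SP\ar[r,"h"]\ar[d,"r"]&P\ar[d,"p"]\\
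&X\ar[r,"f"]&S.
\end{tikzcd}
\]
Put $\cF':=\gamma_*j^*\cF$, so that $r_*\cF'\simeq j_*j^*\cF$.
By Lemma \ref{products}, $p$ and $r$ are good on all objects.
Since $fr=ph$, Lemma \ref{good}(2) reduces us to showing that $(h,\cF')$ is good.
We check this on an open cover of $P$.

Let $B_i\subset P$ be the preimage of $P_i^\circ$, and set $\Gamma_i:=U_i\times_S\prod_{l\neq i}P_l$.
The graph of $\varphi_i$ gives a morphism $\Gamma_i\to X\times_SB_i$, and its composite with the projection to $B_i$ is a base change of $\varphi_i$.
The morphism $\gamma$ factors through $\Gamma_i$, so the restriction of $\cF'$ to $X\times_SB_i$ is supported on $\Gamma_i$.
Proposition \ref{local} shows that $(h,\cF')$ is good over $B_i$.

Let $K$ be the closure of $\gamma(Z_1\cap U)$ in $X\times_SP$.
The object $\cF'$ is supported on $K$.
Since $K\subset r^{-1}(Z_1)$ and $Z_1$ is proper over $S$, the image $h(K)$ is closed.
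Over $P-h(K)$, the object $\cF'$ vanishes, so $(h,\cF')$ is good there.

It remains to show $h(K)\subset\bigcup_iB_i$.
Let $k\in K$, and choose $i$ with $r(k)\in U_i$.
The morphism $\Gamma_i\to U_i\times_SP$ is a section of a separated morphism, so its image is closed.
This image contains $\gamma(U)$, hence it contains $k$.
Therefore $h(k)\in B_i$.
\end{proof}

\section{Poincar\'e duality}\label{poincare}

Duality follows by applying Theorem \ref{pbc}(2) to the direct image along the diagonal.
We first identify the twist that arises.

\begin{proposition}\label{section}
Let $p\colon V\to B$ be a separated log smooth morphism, and let $s$ be a strict section of $p$ with normal bundle $N$.
Then $p_\sharp s_*\simeq\Th(N)\otimes-$.
\end{proposition}
\begin{proof}
For $\cG\in\cT(B)$, the morphism $\mu\colon s_*\one\otimes p^*\cG\to s_*\cG$ induces a natural morphism
\[
\lambda:=p_\sharp\mu\colon(p_\sharp s_*\one)\otimes\cG\to p_\sharp s_*\cG.
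\]
Using \eqref{gysin}, we also have
\[
\kappa\colon p_\sharp s_*\one\to Q_B(V,B;s_*\one)\simeq\Th(N)\otimes s^*s_*\one\to\Th(N).
\]
It suffices to show that $\lambda$ and $\kappa$ are isomorphisms.
This is Zariski local on $B$.
By Lemma \ref{excision} and the naturality of \eqref{gysin}, it is also unaffected by passing to a Nisnevich neighborhood of $s$.
By Proposition \ref{tubular}, we may thus take $s$ to be the origin of $\A^d_B$, or of any compactification of $\A^d_B$ used below.

For $\lambda$, take $V=(\P^1)^d_B$.
Applying Theorem \ref{conic} $d$ times, we get $p_\sharp\simeq p_*(\cJ\otimes-)$, where $\cJ$ is the tensor product of the $d$ pullbacks of $\Th(\Tan_{\P^1})$.
The restriction of $\cJ$ to $\A^d_B$ is $\one(d)[2d]$.
Hence Lemma \ref{excision} gives
\[
p_\sharp\cF\simeq p_*\cF(d)[2d],
\]
naturally in $\cF$ supported on $s$.
In particular, $p_\sharp s_*\one\simeq\one(d)[2d]$.
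By Lemma \ref{products}, $p_*$ satisfies the projection formula.
Since $ps=\id$, it follows that $p_*\mu$ is an isomorphism, and then so is $p_\sharp\mu=\lambda$.

For $\kappa$, take $V=\P^d_B$, and let $H$ be the hyperplane at infinity.
We have $(s_*\one)|_H=0$, since $H\subset V-s(B)$.
The unit $\one\to s_*\one$ therefore gives a commutative diagram
\[
\begin{tikzcd}
\cofib(M_B(H)\to M_B(V))\ar[r]\ar[d,"\simeq"']&p_\sharp s_*\one\ar[d]\ar[rd,"\kappa"]\\
Q_B(V,B;\one)\ar[r]&Q_B(V,B;s_*\one)\ar[r]&\Th(N),
\end{tikzcd}
\]
whose left vertical morphism is that of Lemma \ref{hyperplane}.
The bottom composite is the isomorphism \eqref{gysin}, because $s^*\one\to s^*s_*\one\to\one$ is the identity.
So $\kappa$ has a right inverse.
Its source and target are both isomorphic to $\one(d)[2d]$, whose endomorphism ring is commutative.
Hence $\kappa$ is an isomorphism.
\end{proof}

\begin{theorem}\label{duality}
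Let $f\colon X\to S$ and $Z$ be as in Theorem \textup{\ref{pbc}}.
There is an isomorphism
\[
f_\sharp\cF\simeq f_*(\Th(\Tan_f)\otimes\cF),
\]
natural in $\cF\in\cT(X)$ supported on $Z$.
In particular, if $f$ is proper, vertical, and log smooth, then $f_\sharp\simeq f_*(\Th(\Tan_f)\otimes-)$, and $f_*$ has the right adjoint $\Th(\Tan_f)\otimes f^*(-)$.
\end{theorem}
\begin{proof}
Let $\Delta\colon X\to X\times_SX$ be the diagonal.
The object $\Delta_*\cF$ vanishes on $(X-Z)\times_SX$.
Theorem \ref{pbc}(2) with $g=f$ gives
\[
f_\sharp\cF\simeq f_\sharp p_{2*}\Delta_*\cF\xrightarrow{\simeq}f_*p_{1\sharp}\Delta_*\cF.
\]

By Lemmas \ref{resolution} and \ref{diagonal}, there are dividing covers $\pi\colon X'\to X$ and $W\to X'\times_SX'$ such that the diagonal lifts to a strict section $\delta$ of the first projection $p\colon W\to X'$.
Its normal bundle is $\pi^*\Tan_f$.
Let $\rho\colon W\to X\times_SX$ be the composite dividing cover.
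By Lemma \ref{covers}, $\Delta_*\cF\simeq\rho_*\delta_*\pi^*\cF\simeq\rho_\sharp\delta_*\pi^*\cF$.
Proposition \ref{section} now gives
\[
p_{1\sharp}\Delta_*\cF\simeq\pi_\sharp p_\sharp\delta_*\pi^*\cF\simeq\pi_\sharp\pi^*(\Th(\Tan_f)\otimes\cF)\simeq\Th(\Tan_f)\otimes\cF.\qedhere
\]
\end{proof}

\begin{example}
Verticality cannot be dropped.
Let $f$ be the structure morphism of $\square$ over a field.
Then $\Tan_f=\cO(\infty)$, so Lemma \ref{logtrivial} and (T2) give $f_*\Th(\Tan_f)\simeq\one(1)[2]$, whereas $f_\sharp\one\simeq\one$.
\end{example}

\section{Dualizable motives}\label{dual}

Although Theorem \ref{duality} needs verticality, dualizability does not.

\begin{proposition}\label{atiyah}
Let $f\colon X\to S$ be proper, vertical, and log smooth.
If $\cF\in\cT(X)$ is dualizable, then $f_\sharp\cF$ is dualizable with dual $f_\sharp(\Th(\Tan_f)^{-1}\otimes\cF^\vee)$.
In particular,
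\[
M_S(X)^\vee\simeq M_S(X;\Th(\Tan_f)^{-1}).
\]
\end{proposition}
\begin{proof}
For $\cG\in\cT(S)$, we have $\uHom(f_\sharp\cF,\cG)\simeq f_*(\cF^\vee\otimes f^*\cG)$.
By Theorem \ref{pbc}(3), the canonical morphism $(f_\sharp\cF)^\vee\otimes\cG\to\uHom(f_\sharp\cF,\cG)$ is an isomorphism.
So $f_\sharp\cF$ is dualizable with dual $f_*\cF^\vee$, and we apply Theorem \ref{duality}.
\end{proof}

\begin{theorem}\label{dualizable}
For every proper log smooth morphism $X\to S$, the object $M_S(X)$ of $\logSH(S)$ is dualizable.
\end{theorem}
\begin{proof}
A dividing cover does not change $M_S(X)$.
By Lemmas \ref{resolution} and \ref{splitting}, we may assume that $X$ has a frame each of whose members is horizontal or vertical, in the sense of Appendix \ref{horizontal}.
We show by induction on the number $n$ of horizontal members that $M_S(X;\cJ)$ is dualizable whenever $\cJ$ is a finite tensor product of Thom objects of line bundles.

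If $n=0$, then $X\to S$ is vertical, and Proposition \ref{atiyah} applies.
Otherwise, Lemma \ref{remove} gives a closed pair $(X^-,H)$ of codimension one with $X\simeq(X^-)^H$.
Both $X^-$ and $H$ are proper over $S$ and have such frames with fewer horizontal members.
The line bundles defining $\cJ$ live on the common underlying scheme of $X$ and $X^-$.
Proposition \ref{purity} gives a cofiber sequence
\[
M_S(X;\cJ)\to M_S(X^-;\cJ)\to M_S(H;\Th(\Nor_HX^-)\otimes\cJ),
\]
whose last two terms are dualizable by induction.
\end{proof}

For a log scheme $Y$, let $Y^\circ$ be the open subscheme where the log structure is trivial.
Let $B$ be a scheme with trivial log structure, and let $E$ be a commutative algebra in $\cT(B)$ such that
\begin{equation}\label{interior}
\hom(M_B(Y),E(n))\xrightarrow{\simeq}\hom(M_B(Y^\circ),E(n))
\end{equation}
for all $Y\in\lSm/B$ and $n\in\Z$.

\begin{example}
The functor $\omega_\sharp\colon\logSH(B)\to\mathrm{SH}(B)$ of \cite{logSH} sends $M_B(Y)$ to the motive of $Y^\circ$.
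Hence its right adjoint $\omega^*$ sends every commutative algebra to one satisfying \eqref{interior}.
Modules over $\omega^*\one$ are used in \cite[Section 10]{PD} to study crystalline cohomology.
Over a perfect field admitting resolution of singularities, $\omega^*\one\simeq\one$ by \cite[Theorem 1.1]{groups}, so we can take $E=\one$.
\end{example}

\begin{corollary}\label{models}
Let $S\in\lSm/B$.
Restriction to $S^\circ$ is fully faithful on the $E$-modules $E\otimes M_S(X)$ with $X$ proper and log smooth over $S$.
In particular, for two such $X$ and $X'$, an isomorphism $X_{S^\circ}\simeq X'_{S^\circ}$ over $S^\circ$ induces an isomorphism
\[
E\otimes M_T(X_T)\simeq E\otimes M_T(X'_T)
\]
for every morphism $T\to S$, for example for a log point on the boundary of $S$.
\end{corollary}
\begin{proof}
Let $j\colon S^\circ\to S$ be the inclusion, and let $E_S$ be the pullback of $E$.
For $Y\in\lSm/S$, we have $(Y_{S^\circ})^\circ=Y^\circ$.
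So \eqref{interior} and (T3) give $E_S\simeq j_*j^*E_S$.
Tensoring with a dualizable object commutes with $j_*j^*$.
By Theorem \ref{dualizable}, we obtain
\[
E_S\otimes M_S(X)\simeq j_*j^*(E_S\otimes M_S(X)).
\]
Applying $\hom(M_S(X'),-)$ proves the first claim.
The given isomorphism therefore extends uniquely to an isomorphism of $E$-modules over $S$, which we pull back to $T$.
\end{proof}

\appendix

\section{Neighborhoods of strict closed immersions}

The local description of closed pairs in \cite[Proposition C.1]{divspc} is strict \'etale local in general.
We need a version for the Nisnevich topology, analogous to \cite[Section 3, Lemma 2.28]{MV}.

\begin{lemma}\label{diagonal}
Let $f\colon X\to S$ be separated and log smooth.
Suppose that $a_1,\ldots,a_r\in\Gamma(X,\oM_X)$ and the image of $\oM_S$ generate $\oM_X^\gp$.
Let $W$ be the log blow-up of $X\times_SX$ along the product of the ideals $(p_1^*a_i,p_2^*a_i)$.
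Then the diagonal lifts to a strict closed immersion $X\to W$ with normal bundle $\Tan_f$.
\end{lemma}
\begin{proof}
The ideals become principal on the diagonal, so a lift exists.
It is a section of the separated morphism $p_1$, hence a closed immersion of underlying schemes.

Let $w\in W$ be the image of $x\in X$.
One of $\pm(p_1^*a_i-p_2^*a_i)$ lies in $\oM_{W,w}$.
It maps to $0$ under the local homomorphism $\oM_{W,w}\to\oM_{X,x}$, so it is $0$.
The group $\oM_{W,w}^\gp$ is generated by the images of $p_1^*$ and $p_2^*$, so $p_1^*\colon\oM_{X,x}^\gp\to\oM_{W,w}^\gp$ is surjective.
Since $p_1^*$ has a retraction as a homomorphism of monoids, it is an isomorphism of monoids.
Finally, the conormal sheaf is the restriction of $\Omega^1_{W/X}$, which is $\Omega^1_{X/S}$.
\end{proof}

For a closed pair $(V,Z)$ over $S$ with ideal $I$, the sequence
\begin{equation}\label{conormal}
0\to I/I^2\to\Omega^1_{V/S}|_Z\to\Omega^1_{Z/S}\to0
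\end{equation}
is an exact sequence of locally free sheaves \cite[Theorem IV.3.2.2]{Ogu}.
Recall also that a morphism $h\colon Y'\to Y$ in $\lSm/S$ is log smooth (resp.\ log \'etale) if $h^*\Omega^1_{Y/S}\to\Omega^1_{Y'/S}$ is locally split injective (resp.\ bijective) \cite[Proposition 3.12]{Kato}.

\begin{proposition}\label{tubular}
Let $(V,Z)$ be a closed pair over $S$.
Zariski locally on $V$, there are $S$-morphisms $V\leftarrow U\to Z\times\A^d$ that are Nisnevich neighborhoods of $Z$ and $Z\times\{0\}$, with the same preimage $Z\subset U$.
\end{proposition}
\begin{proof}
We work near a point $z\in Z$, so we may assume that $V$ and $S$ are affine and that $V$ has a chart.
Apply Lemma \ref{diagonal} to $V$, and pull $W$ back along $Z\to V$ using the second projection.
We get a dividing cover $W_Z\to V\times_SZ$ containing $Z$ as a strict closed subscheme.
The projection $W_Z\to V$ is log smooth and is strict along $Z$.
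Hence it is strict smooth near $z$, say of relative dimension $e$.

Near $z$, the section $Z$ of $W_Z\times_VZ\to Z$ is cut out by $e$ functions with independent relative differentials.
Lift them to $W_Z$, and let $U$ be their zero locus.
Near $z$, the morphism $U\to V$ is strict \'etale and $U\times_VZ=Z$.

The second projection gives a retraction $r\colon U\to Z$.
Choose local generators $t=(t_1,\ldots,t_d)$ of $I$ that form a basis of $I/I^2$.
The morphism $(r,t)\colon U\to Z\times\A^d$ restricts to the identity over $Z\times\{0\}$.
Along $Z$, it is strict, and it is bijective on log differentials by \eqref{conormal}.
So it is strict \'etale near $z$.
Shrink $U$ and $V$ to finish.
\end{proof}

\section{Embeddings into conics}

This is the only place where verticality enters the proof of Theorem \ref{pbc}.

\begin{proposition}\label{embedding}
Let $f\colon X\to S$ be of finite type and vertical at $x$, where $S$ is affine and has a chart.
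Then $x$ has an open neighborhood $U$ with a proper monomorphism $U\to P^\circ$ over $S$, where $P^\circ$ is open in a finite product of conics over $S$.
\end{proposition}
\begin{proof}
Choose an affine neighborhood $U$ with a chart, generated by $m_1,\ldots,m_k$.
By verticality, each $m_i$ divides in $\cM_{X,x}$ the image of an element $q_i$ of the chart of $S$.
After shrinking $U$, we have $m_im_i'=f^*q_i$ with $m_i'\in\Gamma(U,\cM_U)$.
These pairs, together with generators of $\cO(U)$ over $\cO(S)$, define a morphism
\[
\varphi\colon U\to P^\circ:=\A^N_S\times_SA_{q_1}\times_S\cdots\times_SA_{q_k}.
\]
It is a closed immersion of underlying schemes because $U\to\A^N_S$ is one.
The morphism $\varphi^*\cM_{P^\circ}\to\cM_U$ is surjective by the choice of the $m_i$.
Hence $\varphi$ is a proper monomorphism.
Finally, $\A^1_S$ is open in $C_1$, and $A_{q_i}$ is open in $C_{q_i}$.
\end{proof}

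\section{Horizontal divisors}\label{horizontal}

\begin{definition}
A \emph{frame} on $X$ is a finite family $a_1,\ldots,a_r\in\Gamma(X,\oM_X)$ such that, for every $x\in X$, the members that are nonzero at $x$ freely generate $\oM_{X,x}$.
\end{definition}

The next lemma is the usual toric resolution, see \cite{KKMS} and \cite{Niz}.
We recall the argument because $X$ is not assumed to be log regular.

\begin{lemma}\label{resolution}
Every $X$ has a dividing cover that admits a frame.
\end{lemma}
\begin{proof}
Let $\sigma_x$ be the cone dual to $\oM_{X,x}$.
These cones fall into finitely many isomorphism classes, and a generization $y$ of $x$ gives a face $\sigma_y\subset\sigma_x$.
Since $X$ is noetherian, data on the cones that are compatible with generizations are, near $x$, induced from $\sigma_x$ through a chart.
A compatible family of subdivisions therefore defines dividing covers locally.
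They glue, because they represent the morphisms $Y\to X$ that send each cone of $Y$ into a cone of the subdivision.

First take the barycentric subdivision, with barycenters the sums of the primitive generators.
Label each ray by the dimension of the cone whose barycenter it contains.
The cones are now simplicial, and the rays of each cone have distinct labels, compatibly with generizations.

Suppose that the largest multiplicity $m$ of a cone exceeds $1$.
In a cone of multiplicity $m$, choose a nonzero lattice point $\sum\lambda_ie_i$ with $0\leq\lambda_i<1$, where $e_i$ is the primitive generator with label $i$.
Make a star subdivision of every cone in which this expression defines a lattice point, and give the new rays one new label.
Each subdivided cone is replaced by cones of smaller multiplicity.
So the number of isomorphism classes of labeled cones of multiplicity $m$ decreases.
After finitely many steps, all cones are smooth.
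Let $a_i$ be the function that is $1$ on $e_i$ and $0$ on the other primitive generators.
\end{proof}

Let $f\colon X\to S$ be a morphism, and fix a frame on $X$.
A member $a$ is \emph{horizontal at a point $x$} of its support if it has coefficient $0$ in every element of the image of $\oM_{S,f(x)}$.
We call $a$ \emph{horizontal} if this holds at every point of its support, and \emph{vertical} if it holds at none.
Zero members are discarded.
If all members are vertical, then $f$ is vertical.

\begin{lemma}\label{splitting}
If $X$ has a frame, then it has one whose members are all horizontal or vertical.
\end{lemma}
\begin{proof}
The support of a member $a$ is closed.
On it, the coefficient of $a$ in a local section of $\oM_X$ is locally constant.
Since $\oM_S$ is locally generated by finitely many sections, the points where $a$ is horizontal form an open and closed subset of the support.
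Split $a$ into two sections accordingly.
\end{proof}

\begin{lemma}\label{remove}
Let $X\in\lSm/S$ have a frame $a_1,\ldots,a_r$ with $a_r$ horizontal.
Then $X\simeq(X^-)^H$ for a closed pair $(X^-,H)$ of codimension one over $S$, and $a_1,\ldots,a_{r-1}$ give frames on $X^-$ and $H$.
Horizontal members stay horizontal, and vertical members stay vertical.
\end{lemma}
\begin{proof}
Let $\cM^-\subset\cM_X$ be the preimage of the subsheaf of $\oM_X$ generated by $a_1,\ldots,a_{r-1}$.
It defines an fs log scheme $X^-$, which lies over $S$ because $a_r$ is horizontal.
Locally, lift $a_r$ to a section $t$ of $\cM_X$.
Then $X=X^-\times_{\A^1}\A_\N$, and the equations $t=0$ define a strict closed subscheme $H\subset X^-$.
It suffices to show that $t\colon X^-\to S\times\A^1$ is log smooth near every $x\in H$.

The zero derivation and the coefficient of $a_r$ form a log derivation of $X$ over $S$ with values in $k(x)$.
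It takes the value $1$ on $d\log t$.
So $d\log t$ is part of a local basis of $\Omega^1_{X/S}$, and $X\to S\times\A_\N$ is log smooth near $x$.

Consider a strict square-zero thickening $T_0\to T$ over $S\times\A^1$ and a morphism from $T_0$ to this neighborhood in $X^-$.
The log scheme $T':=T\times_{\A^1}\A_\N$ has the same underlying scheme as $T$.
Locally, the base-changed morphism extends to $T'\to X$.
The extension sends $\cM^-$ into $\cM_T\subset\cM_{T'}$, since this can be checked on characteristic sheaves, and hence on $T_0$.
We obtain the required extension $T\to X^-$.
\end{proof}

\end{document}
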